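\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\mathbf t}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{Short-time existence for the network flow\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lira, Mazzeo, Pluda and S\'aez \cite{LMPS}
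that an irregular planar network can be evolved by curvature through regular networks,
and that the possible evolutions are indexed by the expanding solitons at its vertices.
The linearized flow has a scalar potential which solves the heat equation with Kirchhoff
conditions, and hence obeys the maximum principle. As a result a one-term approximate
solution suffices, and neither formal series nor integral estimates are needed. The proof
applies directly to $\cC^2$ networks, for which it also gives uniqueness. For smooth
networks it gives smoothness on the parabolic blowup.
\end{abstract}

\section{Introduction}
The purpose of this paper is to simplify the construction and classification of the
curvature flows which start from a planar network with arbitrary multiple junctions.

The network flow is the gradient flow of length for a finite union of curves. Each curve
moves with normal velocity equal to its curvature, the curves meet in threes at angles
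of $2\pi/3$ (the Herring condition), and the free ends stay fixed. Networks with only
such junctions are called regular. Weak solutions go back to Brakke \cite{Br}. Classical
solutions with regular initial data were constructed by Bronsard and Reitich \cite{BR}
and by Mantegazza, Novaga and Tortorelli \cite{MNT}; see also \cite{GMP} and the survey
\cite{MNPS}.

Junctions can collide, so one also needs to start the flow from an irregular network.
The local models are the expanding solitons found by Schn\"urer and Schulze \cite{SS} and
by Mazzeo and S\'aez \cite{MS}. Ilmanen, Neves and Schulze \cite{INS} obtained a flow by
inserting tree-like solitons at the vertices; their proof uses a monotonicity formula, a
local regularity theorem and pseudolocality. A uniqueness theorem for tree-like flows,
based on the Allen--Cahn equation, is due to S\'aez \cite{Sa}. Lira, Mazzeo, Pluda and
S\'aez \cite{LMPS} allowed arbitrary solitons and described the limit $t\searrow0$
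completely. We prove their theorem in the following form. The terms are defined in
\S2 and \S3; roughly, a flowout is a flow which attains its initial data in $\cC^1$ once
the vertices have been blown up.

\begin{theorem}\label{main}
Let $\Gamma_0$ be a compact network of class $\cC^2$, and choose an expanding soliton
$S_p$ at each interior vertex $p$. There are $T>0$ and a flow of regular networks
$\Gamma(t)$, $0<t\le T$, with the following properties.
\begin{itemize}
\item[a)] $\Gamma(t)$ is a flowout of $\Gamma_0$. As $t\searrow0$ it converges to
$\Gamma_0$ in $\cC^2$ away from the vertices, and $(\Gamma(t)-p)/\sqrt{2t}\to S_p$ in
$\cC^\infty_{\mathrm{loc}}$.
\item[b)] If the edges of $\Gamma_0$ are smooth, then $\Gamma(t)$ is parametrized by a
solution of $\gamma_t=\gamma_{xx}/|\gamma_x|^2$ which is smooth up to all faces of the
parabolic blowup.
\item[c)] Every flowout of $\Gamma_0$ coincides, for small $t$, with the flow $\Gamma(t)$
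associated to exactly one choice of the $S_p$.
\end{itemize}
\end{theorem}

At least one choice is always available, by \cite{MS}. The solitons may have loops and
may be disconnected. The statement comprises Theorems 1.1 and 7.1, Proposition 7.2 and
the classification in \S8.1 of \cite{LMPS}, where uniqueness is proved for smooth data
and left open for $\cC^2$ data.

In \cite{LMPS} the linearized flow is inverted on functions which vanish to high order
at $t=0$. This requires an approximate solution of infinite order, then weighted $L^2$
estimates in three regions, and finally an approximation argument for $\cC^2$ data. Our
observation is that the linearization is invertible for \emph{every} positive order of
vanishing. Indeed, the infinitesimal area swept out by a solution of the linearized flow
is a single-valued function on the network, and it solves the scalar heat equation with
Kirchhoff conditions. So the obvious approximate solution can be corrected by a
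contraction, and b) follows by differentiating the equation. The maximum principle for
the actual area between two flows gives c).

The parametrized equation comes from \cite{BR}, and the blowup and the parameter domains
from \cite{LMPS}. The potential is the one-dimensional case of a familiar device in
Lagrangian mean curvature flow; see \cite{Ne}, and \cite{BM,Gh} for the insertion of
expanders in that setting. Its closest relative for networks is the primitive of
$x\,dy-y\,dx$ in \cite{INS}, which exists only on trees. Ours compares two flows, and for
this reason it exists in the presence of loops. A maximum principle for swept area along
a single curve is used in \cite{ST}. Deducing an estimate from a Liouville theorem by
rescaling is a standard method, cf.\ \cite{Si}. Apart from \cite{MS}, the proof quotes
only linear parabolic theory and short-time existence for one closed curve.

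We set up the problem in \S2 and \S3 and introduce the potential in \S4. The approximate
solution is written down in \S5 and the linearization is inverted in \S6. Parts a) and b)
are proved in \S7 and part c) in \S8. Some complements are collected in \S9.

\section{Networks, solitons and flowouts}
\subsection{Networks and their evolution}
A \emph{network} is a finite union of regular $\cC^2$ arcs in $\RR^2$, its edges, which
are embedded and disjoint except at their endpoints. An endpoint is either an exterior
vertex, where a single edge ends, or an interior vertex, where at least three edges end
with distinct unit tangents. At a vertex we always orient the edges away from it. The
tangent rays, translated to the origin, form the \emph{fan} of the vertex. The network is
\emph{regular} if every interior vertex is a triple junction at which the unit tangents
sum to zero. In a regular network we also allow \emph{marked points}, which are
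artificial vertices of valence two subdividing a smooth curve. Exterior vertices, triple
junctions and marked points are called \emph{nodes}.

We write $\tg$ for the unit tangent, $\theta$ for its angle, $\nu$ for its rotation by
$\pi/2$, and $\kappa$ for the curvature. Throughout,
\[
u\times v=\det(u,v),\qquad \tau=\sqrt{2t}.
\]
A \emph{network flow} is a family of regular networks $\Gamma(t)$, $0<t\le T$, with fixed
exterior vertices, whose edges have parametrizations $\gamma(t,x)$ which are smooth up to
their ends and have normal velocity $\kappa$. The last condition reads
\begin{equation}\label{geom}
\gamma_x\times\gamma_t=\theta_x .
\end{equation}
It holds in particular if
\begin{equation}\label{special}
\gamma_t=\gamma_{xx}/|\gamma_x|^2 .
\end{equation}
By smoothness, all higher compatibility conditions hold at the nodes when $t>0$.

\subsection{Expanding solitons}
\begin{definition}
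An \emph{expanding soliton} at an interior vertex $p$ is a regular network $S_p$, without
exterior vertices, whose position vector $\eta$ satisfies
\begin{equation}\label{soliton}
\kappa=\langle\eta,\nu\rangle,
\end{equation}
and which has exactly one unbounded end for each ray of the fan at $p$, the unit tangent
along this end converging to the direction of the ray.
\end{definition}

By \cite[Main Theorem]{MS}, every fan of three or more rays has such a soliton. A
component of $S_p$ without junctions is a complete curve. We mark one point on it, and
this is the only use of marked points. At an exterior vertex $p$ we let $S_p$ be the
tangent ray, with a node at the origin.

\begin{lemma}\label{param}
Each edge of $S_p$ has a regular parametrization $\eta(s)$ such that $\tau\eta(x/\tau)$
solves \eqref{special}. For a compact edge we may take $0\le s\le1$. For an unbounded
edge, and any $v\neq0$ on the corresponding ray, we may take $0\le s<\infty$ with
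$\eta(s)-sv$ Schwartz, i.e.\ rapidly decreasing with all derivatives.
\end{lemma}
\begin{proof}
Let $r$ be arclength from a node, let $'$ denote $d/dr$, and put
$h=\langle\eta,\tg\rangle=\frac12(|\eta|^2)'$. We need
$\eta-s\eta_s=\eta_{ss}/|\eta_s|^2$. The normal part of this is \eqref{soliton}, and the
tangential part is the linear equation
\begin{equation}\label{ode}
s''+hs'=s,\qquad\text{or}\qquad \big(e^{|\eta|^2/2}s'\big)'=e^{|\eta|^2/2}s .
\end{equation}
Its solutions with $s(0)=0$, $s'(0)>0$ have $s'>0$ everywhere. This settles the compact
case.

By \eqref{soliton}, $h'=1+\kappa^2$ and $\kappa'=-h\kappa$. So on an unbounded edge
$|\eta|^2\ge r^2-Cr$, the function $e^{-|\eta|^2/2}$ is Schwartz, and $\kappa$ is a
constant multiple of it. Integrate twice and use $\langle\eta,\nu\rangle\to0$. With
$q=\langle\eta,v\rangle/|v|$, we find that $\eta=qv/|v|$ and $q=r+\mathrm{const}$, modulo
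Schwartz functions. Now $q$ also solves \eqref{ode}, so $(s/q)'$ is a constant multiple
of $q^{-2}e^{-|\eta|^2/2}$. Hence $s-\mu q$ is Schwartz for some constant $\mu$, and
$\mu>0$ because $s$ is positive and increasing. Scale $s$ so that $\mu=1/|v|$.
\end{proof}

\subsection{Flowouts}
\begin{definition}\label{flowout}
Parametrize the edges of $\Gamma_0$, and those of a network flow $\Gamma(t)$, over $[0,1]$
with constant speed. The flow is a \emph{flowout} of $\Gamma_0$ if its edges can be divided
into \emph{old} and \emph{new} ones so that the following hold as $t\searrow0$.
\begin{itemize}
\item[i)] The old edges $c(t,\cdot)$ correspond bijectively to the edges $c_0$ of
$\Gamma_0$ and converge to them uniformly, and $c_x(t,x)-c_0'(x)\to0$ whenever
$\min(x,1-x)/\tau\to\infty$. Each new edge shrinks to an interior vertex.
\item[ii)] For each vertex $p$, the networks $(\Gamma(t)-p)/\tau$ converge, edge by edge
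and node by node, to a regular network $S_p$. The new edges at $p$ converge in $\cC^1$ to
the compact edges of $S_p$. The ends of old edges at $p$, parametrized by arclength,
converge in $\cC^1_{\mathrm{loc}}$ to its unbounded edges.
\end{itemize}
\end{definition}

No curvature bound is assumed. The flowouts classified in \cite{LMPS}, which are smooth
on the blowup, are special cases.

\begin{lemma}\label{tangent}
For any flowout, each $S_p$ is an expanding soliton at $p$ (the tangent ray, if $p$ is
exterior).
\end{lemma}
\begin{proof}
Write a piece of an edge of $S_p$ as the graph of a function $V$. Near $t=1/2$ the flows
$\lambda^{-1}(\Gamma(\lambda^2t)-p)$ are locally graphs of solutions of
$u_t=(\arctan u_x)_x$. As $\lambda\to0$ these converge, with their $x$-derivatives, to
$\tau V(x/\tau)$. Thus $V-sV'=(\arctan V')'$ weakly, so $V$ is smooth and \eqref{soliton}
holds. By i), the ends have the directions of the fan. If $p$ is exterior, then $S_p$
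starts at the origin, where $\kappa=0$, and $\kappa'=-h\kappa$ shows that it is straight.
\end{proof}

\section{The parametrized flow and the parabolic blowup}
From now on we fix the solitons $S_p$ and a regular parametrization
$\gamma_0:[0,1]\to\RR^2$ of each edge of $\Gamma_0$.

\medskip\noindent{\bf The domain:}
Let $Q$ be the disjoint union of a strip $\{t>0,\ 0\le x\le1\}$ for each edge of
$\Gamma_0$ (the old edges) and a region $\{t>0,\ 0\le x\le\tau\}$ for each compact edge
of each $S_p$ (the new edges). Each end of an old edge corresponds to an unbounded edge
of some $S_p$. The sides of $Q$ are therefore grouped according to the nodes of the
solitons.

By \emph{near $p$} we mean on the new edges of $S_p$ and on the halves of old edges
ending at $p$. On such a half we place the end at $x=0$, replacing $x$ by $1-x$ if
necessary, and put $v=\gamma_0'(0)$. On a new edge we put $v=0$. Near $p$ we write
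$s=x/\tau$ and
\[
\gamma_p=\tau\eta(s),
\]
with $\eta$ as in Lemma \ref{param}.

The \emph{parabolic blowup} replaces each corner $(t,x)=(0,0)$ by a front face, covered by
the charts $(\tau,s)$ and $(t/x^2,x)$. A function which is smooth in $(t,x)$ is smooth in
both charts. So is a function $y(\tau,s)$, smooth up to $\tau=0$, all of whose derivatives
decrease rapidly in $s$; it vanishes to infinite order at $t/x^2=0$.

\medskip\noindent{\bf The equations:}
At a node let $\gamma^j$ be the incident edges, and let $\del$ be the derivative
$\pm\del_x$ pointing into the edge. We impose $B_0(\gamma)=0$ and $B_1(\gamma)=0$, where
\[
\begin{array}{lll}
\text{triple junction:}& B_0=(\gamma^1-\gamma^2,\ \gamma^2-\gamma^3),&
B_1=\sum_j\del\gamma^j/|\del\gamma^j|;\\[2pt]
\text{marked point:}& B_0=\gamma^1-\gamma^2,&
B_1=\sum_j\del\gamma^j/b_j,\quad b_j=|\eta^j_s(0)|;\\[2pt]
\text{exterior vertex $p$:}& B_0=\gamma-p,&\text{no $B_1$.}
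\end{array}
\]
At a marked point these conditions say that, after linear changes of parameter, the two
edges form one $\cC^1$, and hence smooth, solution of \eqref{special}.

All nonconstant parametrizations below have $\gamma_x$ in a fixed annulus. Choose
$a\in\cC_c^\infty(\RR^2)$ with $a(u)=|u|^{-2}$ near this annulus. We must solve
$\cF(\gamma)=0$, where
\[
\cF(\gamma)=\big(\tau^2(\gamma_t-a(\gamma_x)\gamma_{xx}),\ B_0(\gamma),\ \tau B_1(\gamma)\big).
\]
The powers of $\tau$ make $\cF$ commute with the rescalings
$u\mapsto\lambda^{-1}u(\lambda^2t,\lambda x)$, once $p$ is placed at the origin. Note that
$\cF(p+\gamma_p)=0$ near $p$.

\medskip\noindent{\bf Orders of vanishing:}
Let $d$ be the distance from $x$ to the nearer end of its parameter interval. For a smooth
function $u$ on $Q$, defined for small $t$, write $u\in\cS^m$ if
\[
|(\tau^2\del_t)^i(\tau\del_x)^ju|\le C_{ijN}\,\tau^m(1+d/\tau)^{-N}
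\]
for all $i,j,N$. Write $u\in\cP^m$ if for each $i,j$ this holds for some $N$, possibly
negative. For a function of $t$ along a node, take $j=d=0$. Near $p$ we may use the vector
fields $\tau\del_\tau=\tau^2\del_t+s\tau\del_x$ and $\del_s=\tau\del_x$ instead. Clearly
$\cP^m\cdot\cS^{m'}\subset\cS^{m+m'}$. If $u_1,u_2\in\cP^0$, then for every derivative
$a^{(n)}$ of $a$,
\begin{equation}\label{calculus}
a^{(n)}(u_1)\in\cP^0,\qquad a^{(n)}(u_1)-a^{(n)}(u_2)\in\cP^0\cdot(u_1-u_2).
\end{equation}

\section{A model: the heat equation on a soliton}
In this section $p=0$ and $\gamma=\gamma_p$ is the self-similar flow, on its whole domain:
$0<\tau\le1$, with $0\le x\le\tau$ on compact edges and $x\ge0$ on unbounded ones. We
abbreviate $a=|\gamma_x|^{-2}$. A function $f$ satisfies the \emph{Kirchhoff conditions}
at a node if the values $f^j$ agree there and $\sum_j\del f^j/|\del\gamma^j|=0$.

\begin{lemma}\label{mp}
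Suppose that $f_t=af_{xx}$ on each edge, that $|f|\le C(1+x)\tau^m$ for some $m>0$, and
that along each node $f$ either vanishes or satisfies the Kirchhoff conditions. Then $f=0$.
\end{lemma}
\begin{proof}
The function $\psi=|\gamma|^2+3t$ solves $\psi_t-a\psi_{xx}=1$. It satisfies the Kirchhoff
conditions, since at each node either $\sum\tg^j=0$ or $\gamma=0$. Suppose that
$g=f-\eps\psi$ is positive somewhere, with $\eps>0$. As $\psi$ grows quadratically in $x$,
the bound on $f$ shows that $g$ attains a positive maximum at a point with $t>0$. There
$g_x=0$. This is also true at a node, where the derivatives $\del g^j$ are nonpositive and
a positive combination of them vanishes. It follows that $g_{xx}\le0$ and $g_t\ge0$ at this
point, which contradicts $g_t-ag_{xx}=-\eps$. Hence $f\le0$, and likewise $-f\le0$.
\end{proof}

The next proposition is the main point of the paper.

\begin{proposition}\label{liouville}
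Let $X$ be a smooth solution of the linearized problem $\cF'(\gamma)X=0$ such that
$|X|+\tau|X_x|\le C\tau^m$ for some $m>0$. Then $X=0$.
\end{proposition}
\begin{proof}
Let $\phi=a\,\gamma_x\times X_x$ be the variation of $\theta$, and consider the one-form
\[
\omega=d\gamma\times X+\phi\,dt=(\gamma_x\times X)\,dx+(\gamma_t\times X+\phi)\,dt .
\]
The linearization of \eqref{geom} is $\gamma_x\times X_t-\gamma_t\times X_x=\phi_x$, and
this says that $\omega$ is closed. So $\omega=df$ on each edge, and
\[
af_{xx}=a\,\gamma_{xx}\times X+a\,\gamma_x\times X_x=\gamma_t\times X+\phi=f_t .
\]
In the coordinates $(\tau,s)$,
\[
f_\tau=\eta\times X+\tau\phi=O\big((1+s)\tau^m\big),\qquad
f_s=\tau\eta_s\times X=O(\tau^{m+1}).
\]
Thus $f$ has a limit as $\tau\to0$ which is independent of $s$. We normalize this limit to
be zero on every edge. Then $|f|\le C(\tau+x)\tau^m$.

At a triple junction or marked point the $X^j$ agree, and the linearization of $B_1=0$
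gives $\sum\phi^j\nu^j=0$. Up to scale, the only linear relation among the $\nu^j$ is
$\sum\nu^j=0$, so the $\phi^j$ agree. Hence the $f^j_\tau$ agree along the node, and so do
the $f^j$. Moreover
\[
\sum_j\del f^j/|\del\gamma^j|=\Big(\sum_j\tg^j\Big)\times X=0,
\]
and this is also true at an exterior vertex, where $X=0$. By Lemma \ref{mp}, $f=0$.

Therefore $X=\xi\gamma_x$ for a scalar function $\xi=O(\tau^m)$. Both $X$ and $\gamma_x$
solve the linearized equation
\[
X_t=aX_{xx}-2a^2\langle\gamma_x,X_x\rangle\gamma_{xx},
\]
and substitution gives $\xi_t=a\xi_{xx}$. At an exterior vertex $\xi=0$. At a triple
junction $X$ is parallel to three different lines, so again $\xi=0$. At a marked point,
where $\gamma^j_{xx}=b_j^2\gamma_t$, the boundary conditions become
$b_1\xi^1=-b_2\xi^2$ and $\xi^1_x=\xi^2_x$. These are the Kirchhoff conditions for the
pair $(b_1\xi^1,-b_2\xi^2)$. Lemma \ref{mp} now gives $\xi=0$.
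\end{proof}

\section{The approximate solution}
We first evolve each edge of $\Gamma_0$ as though it had no ends. Extend $\gamma_0$ to a
closed immersed curve of the same regularity. For a $\cC^2$ immersion of the circle,
\eqref{special} has a short-time solution $\bar\gamma$ which is continuous in $t\ge0$ with
values in $\cC^2$. This is classical; for instance, apply \cite[Theorem 8.1.1]{Lu} to the
pair of spaces $\cC^2\subset\cC^0$. By Schauder theory $\bar\gamma$ is smooth for $t>0$,
and smooth up to $t=0$ if the initial curve is smooth. Since $\bar\gamma_t$ and
$\bar\gamma_{xx}$ are bounded, interior estimates at scale $\tau$, applied to $\bar\gamma$
minus an affine function of $x$, give
\[
|\del_t^i\del_x^j\bar\gamma|\le C_{ij}\,\tau^{2-2i-j},\qquad 2i+j\ge2 .
\]
In particular $|\bar\gamma_x-\gamma_0'|\le C\tau$. On the new edges of $S_p$ we put
$\bar\gamma=p$. In all cases
\begin{equation}\label{taylor}
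\bar\gamma-p-xv\in\cP^2\quad\text{near }p.
\end{equation}

For each edge of $S_p$ let $Z=\gamma_p-xv$. By Lemma \ref{param}, $Z\in\cS^1$. Define
\[
\hat\gamma=\bar\gamma+Z\ \text{ on a new edge},\qquad
\hat\gamma=\bar\gamma+Z_0(t,x)+Z_1(t,1-x)\ \text{ on an old edge},
\]
where $Z_0$ and $Z_1$ belong to the two ends.

\begin{lemma}\label{approx}
For small $t$, $|\hat\gamma_x|$ is bounded above and away from zero, and all derivatives
$(\tau^2\del_t)^i(\tau\del_x)^j\hat\gamma_x$ are bounded. Furthermore
$\hat\gamma-p-\gamma_p\in\cP^2$ near $p$, and $\cF(\hat\gamma)\in\cS^2$.
\end{lemma}
\begin{proof}
The upper bounds are clear. Work near $p$. The term coming from the far end of an old edge
lies in every $\cS^m$ there, and we ignore it. Then $\hat\gamma-p-\gamma_p$ is the function
in \eqref{taylor}. This proves the second claim, and shows that the boundary components of
$\cF(\hat\gamma)$ lie in $\cS^2$. The lower bound on $|\hat\gamma_x|$ follows from
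$\hat\gamma_x=\eta_s+O(x+\tau)$ when $x$ is small, and from
$\hat\gamma_x=\gamma_0'+O(\tau)$ when $x$ is bounded away from zero. Finally,
$Z_t=a(v+Z_x)Z_{xx}$, so
\[
\hat\gamma_t-a(\hat\gamma_x)\hat\gamma_{xx}
=\big[a(v+Z_x)-a(\bar\gamma_x+Z_x)\big]Z_{xx}
+\big[a(\bar\gamma_x)-a(\bar\gamma_x+Z_x)\big]\bar\gamma_{xx}.
\]
By \eqref{calculus} and \eqref{taylor} this lies in
$\cP^1\cdot\cS^{-1}+\cS^0\cdot\cP^0\subset\cS^0$.
\end{proof}

\section{Linearization}
Let $\cL=\cF'(\hat\gamma)$. Fix $\alpha\in(0,1)$, and let $\cC^{\ell+\alpha}$ denote the
parabolic H\"older spaces, in which $\del_t$ counts as two derivatives. For
$z=(t_0,x_0)\in Q$ and $\lambda=\sqrt{2t_0}$, let $|u|_{\ell,z}$ be the
$\cC^{\ell+\alpha}$ norm of $u(\lambda^2t,x_0+\lambda x)$ on the part of
$\{1/4\le t\le1/2,\ |x|\le1\}$ where it is defined. Given $m$, $N$ and $T$, put
\[
w=\tau^m(1+d/\tau)^{-N},\qquad \|u\|_\ell=\sup_{t_0\le T}\ |u|_{\ell,z}/w(z),
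\]
and similarly for functions along a node. Let $\cX^\ell_{m,N}$ be the space of
$\RR^2$-valued functions on $Q\cap\{t\le T\}$ with finite norm $\|\cdot\|_{\ell+2}$. Let
$\cY^\ell_{m,N}$ be the corresponding space of data, whose three components are measured by
$\|\cdot\|_\ell$, $\|\cdot\|_{\ell+2}$ and $\|\cdot\|_{\ell+1}$.

We use Solonnikov's Schauder theory \cite{So} in the following form. Take a uniformly
parabolic linear system of second order on an interval, with boundary conditions of orders
$0$ and $1$ which satisfy the Lopatinski--Shapiro condition. Let the data and coefficients
of the equation and of the two kinds of boundary conditions lie in $\cC^{\ell+\alpha}$,
$\cC^{\ell+2+\alpha}$ and $\cC^{\ell+1+\alpha}$ respectively. Then:
\begin{itemize}
\item[(S1)] for data which vanish near the initial time, there is a unique solution in
$\cC^{\ell+2+\alpha}$ which does too;
\item[(S2)] a $\cC^{2+\alpha}$ solution on a backward cylinder, which may meet the
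boundary, is $\cC^{\ell+2+\alpha}$ on a smaller one, with norm bounded by a constant times
the sum of its supremum and the norms of the data.
\end{itemize}
For $t\ge\eps>0$ our problem takes this form if we cut each edge at its midpoint and map
the halves affinely to $[0,1]$, with the nodes at $0$. The midpoints then carry conditions
of the same type as marked points.

To check the Lopatinski--Shapiro condition, freeze the coefficients at a node. For
$\operatorname{Re}\mu\ge0$, $\mu\ne0$, the decaying solutions of the principal part which
agree at the node are $X^j=\beta\exp(\mu t-\sqrt\mu\,|\hat\gamma_x^j|\,x)$, with
$\beta\in\mathbb C^2$. The remaining boundary condition is
$\sum\langle\beta,\nu^j\rangle\nu^j=0$ at a triple junction,
$\beta\sum|\hat\gamma^j_x|/b_j=0$ at a marked point, and $\beta=0$ at an exterior vertex.
In each case $\beta=0$; in the first, the matrix $\sum\nu^j\otimes\nu^j$ is close to
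$\frac32I$.

\begin{theorem}\label{linear}
Let $m>0$ and $\ell,N\ge0$. For all small $T$, the map
$\cL:\cX^\ell_{m,N}\to\cY^\ell_{m,N}$ is an isomorphism, and the norm of its inverse is
bounded independently of $T$.
\end{theorem}
\begin{proof}
By Lemma \ref{approx}, (S2) applies uniformly on the rescaled cylinders, and $w$ varies by
a bounded factor on each of them. Hence
\begin{equation}\label{schauder}
\|X\|_{\cX}\le C\big(\|\cL X\|_{\cY}+\sup|X|/w\big).
\end{equation}
We claim that the last term can be dropped when $T$ is small. If not, there are $T_n\to0$
and $X_n$ with $\sup|X_n|/w=1$ and $\|\cL X_n\|_{\cY}\to0$. Choose $z_n=(t_n,x_n)$ with
$|X_n(z_n)|\ge w(z_n)/2$, and put $\lambda_n=\sqrt{2t_n}$. After passing to a subsequence
there are two cases.

Suppose that $d(z_n)/\lambda_n$ is bounded and that the $z_n$ are near a fixed vertex $p$.
Then $w(z_n)$ is comparable to $\lambda_n^m$. By \eqref{schauder}, a subsequence of
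$X_n(\lambda_n^2t,\lambda_nx)/w(z_n)$ converges locally, up to the nodes, on the domain of
\S4. The limit $X$ is nonzero and $|X|+\tau|X_x|\le C\tau^m$. The rescalings of
$\hat\gamma-p$ converge smoothly to $\gamma_p$ by Lemma \ref{approx}. So
$\cF'(\gamma_p)X=0$, and $X$ is smooth by (S2). This contradicts Proposition
\ref{liouville}.

Suppose instead that $d(z_n)/\lambda_n\to\infty$, and consider
$X_n(\lambda_n^2t,x_n+\lambda_nx)/w(z_n)$. In these coordinates $\hat\gamma_x$ subconverges
smoothly to a nonzero constant, and $w/w(z_n)\to\tau^{m+N}$. In the limit we obtain a
nonzero solution of a constant coefficient heat equation on $(0,1/2]\times\RR$ with
$|X|\le\tau^{m+N}$. This contradicts uniqueness for bounded solutions of the Cauchy problem.

Thus $\|X\|_{\cX}\le C\|\cL X\|_{\cY}$. To prove surjectivity, multiply the given data by
a cutoff function of $t/\eps$ which vanishes for $t\le\eps$ and equals $1$ for $t\ge2\eps$.
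The norm of the data stays bounded as $\eps\to0$. Solve by (S1), and pass to the limit
using the estimate and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{corollary}\label{improve}
If $0<m<m'$, $W\in\cS^m$ and $\cL W\in\cS^{m'}$, then $W\in\cS^{m'}$.
\end{corollary}
\begin{proof}
For each $\ell,N$ and small $T$ there is $W'\in\cX^\ell_{m',N}$ with $\cL W'=\cL W$, and
$W'=W$ because $\cL$ is injective on $\cX^\ell_{m,N}$.
\end{proof}

\section{Short-time existence}
\begin{theorem}\label{existence}
For some $T>0$ there is a smooth solution $\gamma=\hat\gamma+X$ of $\cF(\gamma)=0$ on
$Q\cap\{t\le T\}$ with $X\in\cS^2$. Its image $\Gamma(t)$ satisfies part a) of
Theorem \ref{main}.
\end{theorem}
\begin{proof}
Write $\cF(\hat\gamma+X)=\cF(\hat\gamma)+\cL X+\cR(X)$. Fix $\ell$ and $N$, and let
$X_1,X_2$ lie in the ball of radius $R$ in $\cX^\ell_{2,N}$. Under the rescaling
$u\mapsto\lambda^{-1}u(\lambda^2t,x_0+\lambda x)$, the operator $\cF$ is a fixed smooth
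function of its arguments, the derivatives of $\hat\gamma$ are bounded, and the $X_i$ have
norm at most $R\lambda$. Since $\cR$ vanishes quadratically, we obtain
\begin{equation}\label{contraction}
\|\cR(X_1)-\cR(X_2)\|_{\cY}\le CR\sqrt T\,\|X_1-X_2\|_{\cX}
\end{equation}
when $R\sqrt T$ is small. By Lemma \ref{approx} and Theorem \ref{linear}, there is an $R$
such that $\|\cL^{-1}\cF(\hat\gamma)\|_{\cX}\le R/2$ for all small $T$. Therefore
\[
X\longmapsto-\cL^{-1}\big(\cF(\hat\gamma)+\cR(X)\big)
\]
is a contraction of this ball when $T$ is small.

Let $X$ be the fixed point for $\ell=N=0$. It is smooth for $t>0$ by the usual bootstrap:
straighten the sides of $Q$, apply (S2) to difference quotients in $t$, and recover the
$x$-derivatives from the equation. The fixed point for any other $\ell,N$ also lies in
$\cX^0_{2,0}$, so by \eqref{contraction} it equals $X$ for small $t$. Hence $X\in\cS^2$.

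We now have
\[
\gamma-\bar\gamma\in\cS^1\ \text{ on }Q,\qquad \gamma-p-\gamma_p\in\cP^2\ \text{ near }p .
\]
The second relation gives $(\gamma-p)/\tau\to\eta$ in $\cC^\infty_{\mathrm{loc}}$. The
first shows that on old edges $\gamma(t,\cdot)\to\gamma_0$ uniformly and in
$\cC^2_{\mathrm{loc}}(0,1)$, and that
\begin{equation}\label{bounds}
|\gamma_x-\gamma_0'|\le C\tau+C(1+d/\tau)^{-2},\qquad |\gamma_{xx}|\le C/(\tau+d).
\end{equation}
The last bound holds on new edges too. By the first, the arclength functions of
$\gamma(t,\cdot)$ and $\gamma_0$ differ by $O(\tau)$. Conditions i) and ii) of
Definition \ref{flowout} follow.

It remains to see that $\Gamma(t)$ is embedded for small $t$. Where $s$ is bounded it is,
after rescaling, $\cC^1$-close to the embedded network $S_p$. Where $s$ is large and $x$ is
small, $\gamma_x$ and $(\gamma-p)/x$ are both close to $v$, so the edges are graphs in
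disjoint sectors about the rays of the fan. Elsewhere it is $\cC^1$-close to $\Gamma_0$.
\end{proof}

\begin{theorem}\label{smooth}
Suppose that each $\gamma_0$ is smooth. Near a vertex $p$ write
$\gamma=\bar\gamma+\tau y(\tau,s)$. Then $\del_\tau^ky\in\cS^0$ for every $k$. In
particular, part b) of Theorem \ref{main} holds.
\end{theorem}
\begin{proof}
Write $\bar\gamma=p+\tau\bar y$. Since $\bar\gamma$ is smooth in
$(t,x)=(\tau^2/2,\tau s)$ and equals $p$ at $\tau=0$, Taylor's formula gives
$\del_\tau^k\bar y\in\cP^0$ for all $k$. Subtracting the equations for $\gamma$ and
$\bar\gamma$, we obtain
\begin{equation}\label{lifted}
(\tau\del_\tau+1-s\del_s)y
=a(\bar y_s+y_s)\,y_{ss}+\big[a(\bar y_s+y_s)-a(\bar y_s)\big]\bar y_{ss}.
\end{equation}
The boundary conditions are relations among the values of $\bar y+y$ and $\bar y_s+y_s$ at
$s=0$ or $s=1$ which do not involve $\tau$.

We know that $y\in\cS^0$. Let $k\ge1$, and assume that $\del_\tau^iy\in\cS^0$ for $i<k$.
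Let $\chi$ equal $1$ on the new edges at $p$. On the old edges ending at $p$, let it be a
cutoff function of $x$, equal to $1$ for $x\le1/4$ and supported in $x<1/2$. Then
\[
W=\chi\,\tau^{k+1}\del_\tau^ky=\chi\,\tau^k(\tau\del_\tau)\del_\tau^{k-1}y,
\]
extended by zero, lies in $\cS^k$.

Apply $\tau^k\del_\tau^k$, which commutes with the operator on the left of \eqref{lifted},
to that equation and to the boundary conditions. The terms containing $\del_\tau^ky$ make
up the linearization at $\gamma$. Every other term in the equation is $\tau^k$ times a
product of elements of $\cP^0$. At least one factor of this product is $\del_\tau^iy_s$ or
$\del_\tau^iy_{ss}$ with $i<k$, or a difference
$a^{(n)}(\bar y_s+y_s)-a^{(n)}(\bar y_s)$, and so lies in $\cS^0$. All these terms
therefore lie in $\cS^k$. So do the other terms in the boundary conditions, since
$\cP^0=\cS^0$ along a node. Terms involving derivatives of $\chi$ lie in every $\cS^m$.
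Multiplying by $\tau$, we conclude that $\cF'(\gamma)W\in\cS^{k+1}$.

Since $\gamma-\hat\gamma\in\cS^2$, the operator $\cF'(\gamma)-\cL$ maps $\cS^k$ to
$\cS^{k+1}$. Hence $\cL W\in\cS^{k+1}$, and Corollary \ref{improve} gives
$W\in\cS^{k+1}$. Where $x\ge1/4$ the classes $\cS^m$ all coincide, so
$\del_\tau^ky\in\cS^0$. This completes the induction.

Thus $y$ is smooth up to $\tau=0$ and all of its derivatives decrease rapidly in $s$. By
\S3, $\gamma$ is smooth on the blowup. In addition $(\gamma-p)/\tau=\bar y+y$ is smooth in
the first chart, and $(\gamma-p)/x=(\bar\gamma-p)/x+y/s$ is smooth in the second, with
value $v\neq0$ at the corner. So $(t,\gamma)$ is also smooth as a map into the parabolic
blowup of $[0,\infty)\times\RR^2$ at the points $(0,p)$.
\end{proof}

\section{Uniqueness of flowouts}
By Lemma \ref{tangent}, every flowout determines a collection of solitons. Part c) of
Theorem \ref{main} therefore reduces to the following statement.

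\begin{theorem}\label{unique}
Let $\Gamma(t)$ be the flow of Theorem \ref{existence}, and let $\tilde\Gamma(t)$ be any
flowout of $\Gamma_0$ with the same solitons. Then $\tilde\Gamma(t)=\Gamma(t)$ for
small $t$.
\end{theorem}
\begin{proof}
The two flows have the same underlying graph. We treat its components separately, and so
assume that it is connected. Slide each marked point of $\tilde\Gamma(t)$ onto the normal
line of $\Gamma(t)$ at the corresponding marked point. Let $c$ and $\tilde c$ be the
constant speed parametrizations of corresponding edges, and put $L=|c_x|$ and
$\rho=\tau+L\min(x,1-x)$. Then $L\ge\tau/C$, and uniformly as $t\to0$,
\begin{equation}\label{close}
|\tilde c_x-c_x|=o(L),\qquad |\tilde c-c|=o(\rho),\qquad |\kappa|\le C/\rho,
\end{equation}
where $\kappa$, and below $\tg$, $\nu$ and $\theta$, refer to $c$. The first estimate
follows from i) and ii) of Definition \ref{flowout}. The second follows by integration,
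since corresponding nodes are $o(\tau)$ apart. The third follows from \eqref{bounds}.

\medskip\noindent{\bf The area function:}
For each edge, and $(x,y)\in[0,1]^2$, put
\[
X=\tilde c(t,y)-c(t,x),\qquad \phi=\tilde\theta(t,y)-\theta(t,x),\qquad
\omega=\tfrac12(dc+d\tilde c)\times X+\phi\,dt,
\]
taking the branch of $\phi$ which is small on the diagonal. The exterior derivative of the
first term of $\omega$ is
\[
(c_x\times c_t)\,dx\wedge dt-(\tilde c_y\times\tilde c_t)\,dy\wedge dt,
\]
which equals $-d\phi\wedge dt$ by \eqref{geom}. So $\omega=dA$ for a function $A(t,x,y)$.

A node corresponds to a corner, $(0,0)$ or $(1,1)$, of the square of each incident edge.
There $c$ and $\tilde c$ are the same for all these edges. So is $\phi$, since both
networks are regular. The jumps of $A$ at the nodes are therefore independent of $t$. Up to
sign, their sum around a cycle of the graph is the integral of $\omega$ along the diagonals
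at time $t$. This is $O(\sup|\tilde c-c|)$, which tends to $0$ with $t$, so the sum
vanishes. We may thus choose the additive constants so that $A$ has no jumps.

\medskip\noindent{\bf The normal graph:}
Let $H=\langle X,\tg(x)\rangle$, so that $H_y=\langle\tilde c_y,\tg\rangle$ and
$H_x=-L(1-\kappa\langle X,\nu\rangle)$. Fix a small $\eps>0$. By \eqref{close}, for small
$t$ both $H_y$ and $-H_x$ lie between $L/2$ and $2L$ on the strip
$L|y-x|\le\eps\rho(t,x)$, while $H=o(\rho)$ on the diagonal. So the zero set of $H$ in this
strip is an increasing arc, on which $L|y-x|=o(\rho)$. Its ends lie on the boundary of the
square. If $\delta$ is the value of $|X|$ at one of the two corners, the corresponding end
is within $2\delta/L$ of that corner.

Let $\Sigma_t$ be the union of these arcs over all edges; it depends continuously on $t$.
On $\Sigma_t$ we have $X=u\nu$, with $u=o(\rho)$, and $\phi=o(1)$. If we parametrize
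$\Sigma_t$ by the arclength $r$ of $c$, then $d\tilde c/dr=(1-\kappa u)\tg+u_r\nu$, and so
\begin{equation}\label{graph}
A_r=u\,(1-\kappa u/2),\qquad u_r=(1-\kappa u)\tan\phi,\qquad \kappa u=o(1).
\end{equation}

\medskip\noindent{\bf The maximum principle:}
We claim that for small $t$, at any maximum of $A$ on $\Sigma_t$,
\begin{equation}\label{claim}
X=0\quad\text{and}\quad\phi\le0 .
\end{equation}
Consider first a node at which $X=X_0\ne0$, and let $\delta=|X_0|=o(\tau)$. The values of
$A$ at the ends of $\Sigma_t$ belonging to this node differ from its value at the node by
at most $C_0\delta^2$, where $C_0$ is an absolute constant. One of the incident edges has
$\langle X_0,\nu\rangle\ge\delta/2$. At a triple junction this is because the normals make
angles of $2\pi/3$, and at a marked point it is because $X_0$ is normal. On this edge
$u\ge\delta/2-o(\delta)$ at the end of $\Sigma_t$. Since $u_r=o(1)$, the same is true along
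the next $12C_0\delta$ of arclength. By \eqref{graph}, $A$ increases there by at least
$3C_0\delta^2$. Hence no end at this node is a maximum.

A maximum is therefore either an interior point of an arc, where $u=0$ by \eqref{graph}, or
a corner at which $X=0$. In both cases $A_r=0$, so $A_{rr}\le0$, and $A_{rr}=\tan\phi$ by
\eqref{graph}. This proves \eqref{claim}.

Let $M(t)=\max_{\Sigma_t}A$, and take a maximum point at time $t_0$. Since $X=0$ there, we
have $dA=\phi\,dt$ at this point. For $t<t_0$, the bounds on $H_x$ and $H_y$ show that
$\Sigma_t$ contains a point within $O(t_0-t)$ of it. Therefore
\[
M(t)\ge M(t_0)-\phi\cdot(t_0-t)-o(t_0-t)\ge M(t_0)-o(t_0-t)
\qquad\text{as }t\nearrow t_0 .
\]
As $M$ is continuous, it is nonincreasing. The same argument, with the signs reversed,
shows that $\min_{\Sigma_t}A$ is nondecreasing.

The oscillation of $A$ on $\Sigma_t$ is thus nonincreasing. It tends to $0$ as $t\to0$,
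because $u$ and $\delta$ do. So $A$ is constant on each $\Sigma_t$. Every point of
$\Sigma_t$ is then a maximum, and therefore $X=0$ on $\Sigma_t$ and at all nodes. This
means that $\tilde\Gamma(t)=\Gamma(t)$.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Final comments}
\subsection{Other forms of uniqueness}
If two network flows agree at a time $t_1>0$, then \eqref{close} holds as $t\searrow t_1$
and the proof above applies again. So the flows in Theorem \ref{unique} agree for as long
as both exist.

Two regular expanding solitons with the same asymptotic rays and the same topological class
coincide \cite[Theorem 4.4]{INS}. The flowouts may therefore be labelled equally well by
the topological classes of the $S_p$, as in \cite{LMPS}.

The parametrization is unique too. Suppose that $\tilde\gamma$ is another solution of
$\cF=0$ on $Q$ with initial value $\gamma_0$, with the same edges and nodes as $\gamma$.
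Then $\gamma(t,x)=\tilde\gamma(t,\psi(t,x))$, where $\psi_t=\psi_{xx}/|\gamma_x|^2$. The
function $\psi-x$ solves this equation and vanishes on the parabolic boundary of each
component of $Q$, so $\psi=x$.

\subsection{Exterior vertices}
We have assumed no compatibility conditions at the exterior vertices, and have blown them
up like the others. Suppose that $\gamma_0$ is smooth and that these conditions hold to all
orders at an exterior vertex $p$, as is assumed in \cite{LMPS}. This means that
$\bar\gamma(t,0)-p$ vanishes to infinite order, so $\cF(\hat\gamma)$ lies in every $\cS^m$
near $p$. If $X\in\cS^m$ near $p$, with $m\ge2$, then $\cR(X)\in\cS^{2m-1}$ there.
Corollary \ref{improve}, applied to $\chi X$, then gives $X\in\cS^{2m-1}$ near $p$. Hence
$X$ vanishes to infinite order, and $\gamma$ is smooth at this corner without any blowup.

Finally, suppose that $\Gamma_0$ lies in a smooth domain $\overline\Omega$ and meets
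$\del\Omega$ only at the exterior vertices, transversally. By \eqref{bounds} and
Theorem \ref{main}\,a), with $S_p$ the tangent ray, the same is true of $\Gamma(t)$ for
small $t$. The domain plays no other role.

\begin{thebibliography}{99}

\bibitem{BM} T.~Begley and K.~Moore,
\emph{On short time existence of Lagrangian mean curvature flow},
Math. Ann. 367 (2017); arXiv:1501.07823.

\bibitem{Br} K.~Brakke,
\emph{The motion of a surface by its mean curvature},
Princeton University Press, 1978.

\bibitem{BR} L.~Bronsard and F.~Reitich,
\emph{On three-phase boundary motion and the singular limit of a vector-valued
Ginzburg--Landau equation}, Arch. Rational Mech. Anal. 124 (1993), 355--379.

\bibitem{Gh} S.~Ghosh,
\emph{Short-time existence of Lagrangian mean curvature flow}, arXiv:2507.10341.

\bibitem{GMP} M.~G\"o{\ss}wein, J.~Menzel and A.~Pluda,
\emph{Existence and uniqueness of the motion by curvature of regular networks},
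Interfaces Free Bound. 25 (2023), 109--154.

\bibitem{INS} T.~Ilmanen, A.~Neves and F.~Schulze,
\emph{On short time existence for the planar network flow},
J. Differential Geom. 111 (2019), 39--89.

\bibitem{LMPS} J.~Lira, R.~Mazzeo, A.~Pluda and M.~S\'aez,
\emph{Short-time existence for the network flow},
Comm. Pure Appl. Math. 76 (2023). Numbering refers to arXiv:2101.04302.

\bibitem{Lu} A.~Lunardi,
\emph{Analytic semigroups and optimal regularity in parabolic problems},
Birkh\"auser, 1995.

\bibitem{MNPS} C.~Mantegazza, M.~Novaga, A.~Pluda and F.~Schulze,
\emph{Evolution of networks with multiple junctions}, arXiv:1611.08254.

\bibitem{MNT} C.~Mantegazza, M.~Novaga and V.~M.~Tortorelli,
\emph{Motion by curvature of planar networks},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 235--324.

\bibitem{MS} R.~Mazzeo and M.~S\'aez,
\emph{Self-similar expanding solutions for the planar network flow},
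S\'emin. Congr. 22, Soc. Math. France, 2011; arXiv:0704.3113.

\bibitem{Ne} A.~Neves,
\emph{Singularities of Lagrangian mean curvature flow: zero-Maslov class case},
Invent. Math. 168 (2007), 449--484.

\bibitem{Sa} M.~S\'aez Trumper,
\emph{Uniqueness of self-similar solutions to the network flow in a given topological
class}, arXiv:0810.2514.

\bibitem{SS} O.~Schn\"urer and F.~Schulze,
\emph{Self-similarly expanding networks to curve shortening flow},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6 (2007), 511--528.

\bibitem{Si} L.~Simon,
\emph{Schauder estimates by scaling},
Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{ST} A.~Sobnack and P.~M.~Topping,
\emph{The Harnack inequality without convexity for curve shortening flow},
arXiv:2601.13767.

\bibitem{So} V.~A.~Solonnikov,
\emph{On boundary value problems for linear parabolic systems of differential equations
of general form}, Proc. Steklov Inst. Math. 83 (1965).

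\end{thebibliography}
\end{document}
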